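\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ddbar}{\sqrt{-1}\,\partial\bar\partial}

\begin{document}

\title[A short proof of the concavity property]
{A short proof of the concavity property of minimal $L^2$ integrals with Lebesgue measurable gain}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Guan--Mi--Yuan that minimal $L^2$ integrals with Lebesgue measurable gain are concave on weakly pseudoconvex K\"ahler manifolds. The three-point inequality defining concavity is obtained directly from a weighted Bergman projection, H\"ormander's untwisted estimate and the positivity of a $2\times2$ matrix. No pseudoconvexity assumption on the sublevel sets is needed.
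\end{abstract}

\maketitle

\section{Introduction}

The multiplier ideal sheaf $\mathcal I(\varphi)$ of a plurisubharmonic function $\varphi$ consists of the holomorphic germs $f$ for which $|f|^2e^{-\varphi}$ is locally integrable. After proving Demailly's strong openness conjecture $\mathcal I(\varphi)=\bigcup_{\epsilon>0}\mathcal I((1+\epsilon)\varphi)$ in \cite{GZSOC}, Guan--Zhou \cite{GZeff} made it effective by means of a minimal $L^2$ integral. Guan \cite{G16} found the sharp effective statement by letting the domain of integration run through the sublevel sets of the weight, and discovered that the resulting function is concave in a suitable parameter.

On Stein manifolds, this concavity was extended to smooth gain by Guan \cite{G18} (see also Guan--Mi \cite{GM}) and to measurable gain by Guan--Yuan \cite{GY}. Versions on weakly pseudoconvex K\"ahler manifolds appear in Guan--Mi \cite{GM2}, in Xu--Zhou \cite{XZ} and, for measurable gain, in Guan--Mi--Yuan \cite{GMY,GMY2}. These works build on the twisted $\bar\partial$-estimates and the system of ODEs of Guan--Zhou \cite{GZext}. Nguyen--Wang \cite{NW} and Takakura \cite{Ta} reached Guan's sharp effectiveness result by other methods, which to our knowledge have not given the concavity with gain.

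This article gives a simpler proof of the main theorem of \cite{GMY}.

\subsection{The concavity property on weakly pseudoconvex K\"ahler manifolds}

Let $M$ be a complex manifold of dimension $n$, and let $X,Z\subset M$ be closed. Following \cite{GMY}, we assume that $(M,X,Z)$ satisfies \emph{condition $(A)$}:

I. for each coordinate neighborhood $V$, every $L^2$ holomorphic function on $V\setminus X$ extends holomorphically to $V$ with unchanged $L^2$ norm;

II. $Z$ is analytic, and $M\setminus(X\cup Z)$ carries a K\"ahler metric and a smooth plurisubharmonic exhaustion function.

Let $\psi$ be plurisubharmonic on $M$, let $\varphi$ be a Lebesgue measurable function with $\varphi+\psi$ plurisubharmonic, and put $T=-\sup_M\psi$. As usual, $X$ and $Z$ are understood to be nowhere dense, and plurisubharmonic functions are not identically $-\infty$ on any component. Thus $X$, $Z$ and $\{\psi=-\infty\}$ have measure zero (for $X$, apply I to the function $1$).

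\begin{Definition}\label{def:gain}
The class $\mathcal P_{T,M}$ of gains consists of the positive measurable functions $c$ on $(T,+\infty)$ such that

$(1)$ $c(t)e^{-t}$ is decreasing (not necessarily strictly);

$(2)$ for some closed set $E\subset Z\cap\{\psi=-\infty\}$, the function $e^{-\varphi}c(-\psi)$ is bounded away from $0$ on each compact subset of $M\setminus E$.
\end{Definition}

Let $Z_0\subset\{\psi=-\infty\}$, let $f$ be a holomorphic $(n,0)$ form near $Z_0$, and for each $z\in Z_0$ fix an ideal $\mathcal F_z\supset\mathcal I(\varphi+\psi)_z$ of $\mathcal O_z$. Write $D_t=\{\psi<-t\}$. A holomorphic $(n,0)$ form $F$ on $D_t$ is called \emph{admissible} if $(F-f,z)\in\mathcal O(K_M)_z\otimes\mathcal F_z$ for all $z\in Z_0$. With $|F|^2=\sqrt{-1}^{\,n^2}F\wedge\bar F$ and $\inf\emptyset=+\infty$, the minimal $L^2$ integral is
\[
G(t)=\inf\Big\{\int_{D_t}|F|^2e^{-\varphi}c(-\psi):\ F\text{ is admissible on }D_t\Big\},\qquad t\in[T,+\infty).
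\]

\begin{Theorem}[Guan--Mi--Yuan]\label{main}
Let $c\in\mathcal P_{T,M}$, and suppose that $G$ is finite at some point of $[T,+\infty)$. Fix $T_1>T$ and put $h(t)=\int_{T_1}^tc(l)e^{-l}dl$. Then $G(h^{-1}(r))$ is a finite concave function of $r\in(h(T),h(+\infty))$. Moreover, $\lim_{t\to T+0}G(t)=G(T)$ and $\lim_{t\to+\infty}G(t)=0$.
\end{Theorem}

\begin{Remark}
Theorem 1.2 of \cite{GMY} also assumes that every $D_t\setminus(X\cup Z)$ is weakly pseudoconvex. Guan--Mi--Yuan removed this assumption in the separate work \cite{GMY2}. The proof below never uses it.
\end{Remark}

\subsection{The method and its relation to earlier work}

In \cite{GMY}, a twisted $\bar\partial$-estimate with a cut-off function is proved through six successive limits. It is applied to the form that realizes $G(t)$, and a further limit, in which the width of the cut-off tends to $0$, bounds a Dini derivative of $G$. Concavity then follows from semicontinuity and a real-variable criterion.

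Here we fix $t_1<t_2<t_3$ and write \emph{any} admissible form of finite norm on $D_{t_2}$ as a convex combination, over $D_{t_3}$, of admissible forms on $D_{t_1}$ and $D_{t_3}$. The same combination of their integrals does not exceed the integral of the given form, and this is concavity. Extremal forms, derivatives of $G$, the twisted Bochner--Kodaira inequality and the ODE system are not needed, and only two limits remain in the proof of concavity. The $\bar\partial$-theory enters only through H\"ormander's estimate for a smooth weight, and only locally bounded plurisubharmonic functions are regularized.

What appears to be new is inequality \eqref{key} and its proof through the matrix \eqref{matrix}. Several ingredients are borrowed. Multiplying a minimal solution by a function, so that it becomes minimal for another weight, is the device of Berndtsson--Charpentier \cite{BC}, applied to $L^2$ extension by Chen \cite{Chen} and B{\l}ocki \cite{Bl}. The first and second primitives of $c(t)e^{-t}$ already occur in the solution of the ODEs in \cite{GZext}. Replacing a sublevel set by a weight that is affine in $\psi$ outside it is an idea found in Berndtsson--Lempert \cite{BL}. The loss of positivity in regularization is absorbed by Demailly's correcting term, as in \cite{GMY}, and Lemma \ref{ends} is the normal family argument of \cite{G16,GMY}. Finally, Lemma \ref{keylemma} is an extension theorem ``of openness type'' in the sense of Xu--Zhou \cite{XZ}. They deduce their optimal estimate from concavity, whereas we go in the opposite direction.

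\section{Preparation}

From now on $c\in\mathcal P_{T,M}$, and we write
\[
\Phi=\varphi+\psi,\qquad k(t)=c(t)e^{-t},\qquad
\|F\|_S^2=\int_S|F|^2e^{-\varphi}c(-\psi)=\int_S|F|^2k(-\psi)e^{-\Phi}.
\]

\subsection{An $L^2$ estimate on three sublevel sets}

The next lemma extends a form to a larger sublevel set, modulo $\mathcal I(\Phi)$, without increasing its mean over the outer shell. Its proof is in the appendix.

\begin{Lemma}\label{keylemma}
Let $T<t_1<t_2<t_3<+\infty$, $A=\int_{t_1}^{t_3}k(t)dt$ and $B=\int_{t_2}^{t_3}k(t)dt$. For every holomorphic $(n,0)$ form $F$ on $D_{t_2}$ with $\|F\|_{D_{t_2}}<+\infty$, there is a holomorphic $(n,0)$ form $\tilde F$ on $D_{t_1}$ with
\begin{equation}\label{key}
\frac1A\|\tilde F\|^2_{D_{t_1}\setminus D_{t_3}}
+\frac{2k(t_3)}{A-B}\int_{D_{t_3}}|\tilde F-F|^2e^{-\Phi}
\le\frac1B\|F\|^2_{D_{t_2}\setminus D_{t_3}}.
\end{equation}
\end{Lemma}

\subsection{Properties of $G(t)$ at the endpoints}

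\begin{Lemma}[closedness of ideals, see \cite{GR}]\label{closed}
Let $J$ be an ideal of $\mathcal O_{\mathbb C^n,o}$. If holomorphic functions $g_j$ with $(g_j,o)\in J$ converge to $g$ uniformly on a neighborhood of $o$, then $(g,o)\in J$.
\end{Lemma}

\begin{Lemma}\label{ends}
The function $G$ is decreasing, and $\lim_{t\to T+0}G(t)=G(T)$. If $G$ is finite somewhere, then $\lim_{t\to+\infty}G(t)=0$.
\end{Lemma}

\begin{proof}
Admissible forms restrict to admissible forms. This gives the monotonicity and, by dominated convergence, the limit at $+\infty$.

It remains to show $G(T)\le\ell:=\lim_{t\to T+0}G(t)$, and we may assume $\ell<+\infty$. Take $t_j\downarrow T$ and admissible $F_j$ on $D_{t_j}$ with $\|F_j\|^2_{D_{t_j}}\le\ell+1/j$. By Definition \ref{def:gain}(2), the $F_j$ are locally uniformly bounded on $D_T\setminus Z$. Each point of $D_T\cap Z$ is the center of a coordinate polydisc $\Delta'\times\Delta\Subset D_T$ such that $\overline{\Delta'}\times\partial\Delta$ misses $Z$. By the maximum principle, the $F_j$ are uniformly bounded there too. Hence a subsequence converges locally uniformly on $D_T$. Its limit $F$ is admissible by Lemma \ref{closed}, and $\|F\|_{D_T}^2\le\ell$ by Fatou's lemma.
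\end{proof}

\section{Proof of Theorem \ref{main}}

Let $t_1<t_2<t_3$, $A$ and $B$ be as in Lemma \ref{keylemma}, and assume $G(t_2)<+\infty$. Put $\lambda=B/A\in(0,1)$, so that $h(t_2)=\lambda h(t_1)+(1-\lambda)h(t_3)$. Let $F$ be any admissible form of finite norm on $D_{t_2}$, take $\tilde F$ from Lemma \ref{keylemma}, and define $\hat F$ on $D_{t_3}$ by
\[
F=\lambda\tilde F+(1-\lambda)\hat F.
\]
By \eqref{key}, $|\tilde F-F|^2e^{-\Phi}$ is integrable on the neighborhood $D_{t_3}$ of $Z_0$, and $\hat F-F$ is a constant multiple of $\tilde F-F$. Since $\mathcal F_z\supset\mathcal I(\Phi)_z$, both $\tilde F$ and $\hat F$ are admissible. On $D_{t_3}$ we have $k(-\psi)\le k(t_3)$ and
\[
\lambda|\tilde F|^2+(1-\lambda)|\hat F|^2=|F|^2+\frac{\lambda}{1-\lambda}|\tilde F-F|^2.
\]
Using \eqref{key} in the last line, we get
\begin{align*}
\lambda G(t_1)+(1-\lambda)G(t_3)
&\le\lambda\|\tilde F\|^2_{D_{t_1}}+(1-\lambda)\|\hat F\|^2_{D_{t_3}}\\
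&=\frac BA\|\tilde F\|^2_{D_{t_1}\setminus D_{t_3}}
+\frac B{A-B}\|\tilde F-F\|^2_{D_{t_3}}+\|F\|^2_{D_{t_3}}\\
&\le\|F\|^2_{D_{t_2}}.
\end{align*}
Taking the infimum over $F$ gives
\[
\lambda G(t_1)+(1-\lambda)G(t_3)\le G(t_2).
\]
As $G(t_2)$ is finite for all large $t_2$, this inequality shows that $G$ is finite on $(T,+\infty)$. It therefore holds for all $T<t_1<t_2<t_3$, which is the concavity of $G\circ h^{-1}$. Lemma \ref{ends} supplies the two limits. \qed

\section{Appendix}

\subsection{Two classical results used for Lemma \ref{keylemma}}

The first is H\"ormander's estimate with Demailly's correcting term. It is \cite[Remark 3.2]{D00} with both auxiliary functions constant, together with the fact that weakly pseudoconvex K\"ahler manifolds admit complete K\"ahler metrics \cite[Th\'eor\`eme 1.3]{D82}.

\begin{Lemma}\label{hormander}
Let $(\Omega,\omega)$ be a weakly pseudoconvex K\"ahler manifold of dimension $n$, let $\phi$ be a smooth real function on $\Omega$, and let $\delta>0$ satisfy $\Theta:=\ddbar\phi+\delta\omega>0$. Let $g\in L^2(\Omega,e^{-\phi})$ be a $\bar\partial$-closed $(n,1)$ form with
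\[
I:=\int_\Omega\langle[\Theta,\Lambda_\omega]^{-1}g,g\rangle e^{-\phi}dV_\omega<+\infty.
\]
Then $g=\bar\partial u+\sqrt\delta\,\beta$ for an $(n,0)$ form $u$ and an $(n,1)$ form $\beta$ with
\[
\int_\Omega|u|^2e^{-\phi}+\int_\Omega|\beta|_\omega^2e^{-\phi}dV_\omega\le(1+\delta)I.
\]
\end{Lemma}

We use it for $g=\bar\partial\sigma\wedge w$, with $\sigma$ a real function and $w$ an $(n,0)$ form. Diagonalizing $\Theta$ shows that
\begin{equation}\label{pointwise}
\begin{gathered}
\langle[\Theta,\Lambda_\omega]^{-1}g,g\rangle dV_\omega=|\bar\partial\sigma|^2_\Theta\,|w|^2,\\
\gamma|\bar\partial\sigma|_\Theta^2\le1\quad\text{whenever}\quad
\Theta\ge\gamma\sqrt{-1}\,\partial\sigma\wedge\bar\partial\sigma.
\end{gathered}
\end{equation}

The second is the simplest case of Demailly's regularization theorem \cite{D92}. An elementary proof is given in \cite{BK}.

\begin{Lemma}\label{regularization}
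Let $\sigma$ be a locally bounded plurisubharmonic function on a Hermitian manifold $(Y,\omega)$, and let $\Omega\Subset Y$. On some neighborhood of $\overline\Omega$ there are smooth functions $\sigma_j\downarrow\sigma$ with $\ddbar\sigma_j\ge-\epsilon_j\omega$, where $\epsilon_j\to0$.
\end{Lemma}

\subsection{Proof of Lemma \ref{keylemma}}

Let $\omega$ be a K\"ahler metric and $\rho$ a smooth plurisubharmonic exhaustion on $Y=M\setminus(X\cup Z)$. Put $\tau=\min\{-\psi,t_3+1\}$. Then $-\tau$ is locally bounded and plurisubharmonic, and $D_t=\{\tau>t\}$ for $t\le t_3$. Extend $F$ by $0$ outside $D_{t_2}$. It is locally square integrable on $M$, because it is holomorphic near $E$ and Definition \ref{def:gain}(2) applies off $E$.

In Steps 1--3 we fix a set $\Omega=\{\rho<m\}$, a locally bounded plurisubharmonic function $\Psi$ on $Y$, a number $s\in(t_1,t_2)$, and a continuous positive decreasing function $\kappa$ on $[t_1,t_3]$. The set $\Omega$ is weakly pseudoconvex, with exhaustion $1/(m-\rho)$. Put $a=\int_{t_1}^{t_3}\kappa$ and $b=\int_{t_2}^{t_3}\kappa$. We shall find a holomorphic $(n,0)$ form $\tilde F$ on $\Omega$ with
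\begin{equation}\label{model}
\begin{split}
\frac1a\int_{\Omega\cap\{s<\tau\le t_3\}}|\tilde F|^2\kappa(\tau)e^{-\Psi}
&+\frac{2\kappa(t_3)}{a-b}\int_{\Omega\cap\{\tau>t_3\}}|\tilde F-F|^2e^{-\Psi}\\
&\le\frac1b\int_{\Omega\cap\{t_2<\tau\le t_3\}}|F|^2\kappa(\tau)e^{-\Psi}.
\end{split}
\end{equation}

\medskip
\emph{Step 1: A positive semidefinite matrix.}
\smallskip

For $t\ge t_1$ put
\[
P(t)=\frac1a\int_{t_1}^t\kappa\,\mathbb I_{(t_1,t_3]},\qquad
Q(t)=\frac1b\int_{t_1}^t\kappa\,\mathbb I_{(t_2,t_3]},\qquad
L(t)=\int_{t_1}^t(P-Q).
\]
Then $Q=0$ for $t\le t_2$, and $P=Q=1$ for $t\ge t_3$. In between, $a(1-P)=b(1-Q)$ with $a>b$. So $L'=P-Q\ge0$, and $L>0$ for $t>t_1$. On $[t_1,t_3]$ we have $(aP^2-bQ^2)'=2\kappa L'$. As $\kappa$ is decreasing,
\begin{equation}\label{basic}
aP(t)^2-bQ(t)^2=2\int_{t_1}^t\kappa L'\ge2\kappa(t)L(t),\qquad t_1\le t\le t_3.
\end{equation}

To avoid the zero of $L$ at $t_1$, we keep these functions on $[s,+\infty)$ and redefine them on $(-\infty,s]$ by
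\[
L(t)=L(s)e^{(t-s)P(s)/L(s)},\qquad P=L',\qquad Q=0.
\]
Now $P,L>0$ and $L'=P-Q\ge0$ on all of $\mathbb R$, and $P,Q$ are increasing, continuous and piecewise $C^1$. Primes denote left derivatives. Set
\[
p=P/L,\qquad q=Q/L,\qquad\chi=-\log L,
\]
so that $\chi'=q-p\le0$, and define the left-continuous matrix function
\begin{equation}\label{matrix}
H=\begin{pmatrix}p^2-P'/L&-pq\\-pq&q^2+Q'/L\end{pmatrix}\ \text{ on }(-\infty,t_3],
\qquad H=0\ \text{ on }(t_3,+\infty).
\end{equation}
For $t\le t_3$ its Hermitian form is $H[x,y]=|px-qy|^2-(P'|x|^2-Q'|y|^2)/L$.

We claim that $H\ge0$. It vanishes outside $(s,t_3]$. On $(s,t_2]$ its only nonzero entry is $(aP^2-\kappa L)/(aL^2)$. On $(t_2,t_3]$ its lower right entry is positive, and
\[
\det H=\frac{\kappa}{abL^3}\,(aP^2-bQ^2-\kappa L).
\]
In both cases the claim follows from \eqref{basic}.

We have $p'=P'/L-p(p-q)$ and $q'=Q'/L-q(p-q)$, and both vanish for $t>t_3$. Hence, on all of $\mathbb R$,
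\begin{equation}\label{rows}
H\begin{pmatrix}1\\1\end{pmatrix}=\begin{pmatrix}-p'\\q'\end{pmatrix},
\qquad H[1,1]=q'-p'=\chi''.
\end{equation}
The Cauchy--Schwarz inequality for $H$, applied to $(x,y)$ and $(1,1)$, therefore reads
\begin{equation}\label{cs}
|p'x-q'y|^2\le\chi''\,H[x,y],\qquad x,y\in\mathbb C.
\end{equation}

\medskip
\emph{Step 2: The form $\tilde F$.}
\smallskip

The functions $\tau$ and $\Psi$ are bounded on $\Omega$, so the weights $P(\tau)e^{-\Psi}$ and $L(\tau)e^{-\Psi}$ lie between positive constants. Let $\mathcal A$ be the space of $L^2$ holomorphic $(n,0)$ forms on $\Omega$. Define $\tilde F$ to be the orthogonal projection of $\frac{Q(\tau)}{P(\tau)}F$ onto $\mathcal A$ in $L^2(\Omega,P(\tau)e^{-\Psi})$. Equivalently, with $\phi=\Psi+\chi(\tau)$, the form
\[
v=p(\tau)\tilde F-q(\tau)F
\]
is orthogonal to $\mathcal A$ for the weight $e^{-\phi}=L(\tau)e^{-\Psi}$. In Step 3 we deduce from \eqref{cs} and H\"ormander's estimate that
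\begin{equation}\label{poincare}
\int_\Omega|v|^2e^{-\phi}\le\int_\Omega H(\tau)[\tilde F,F]\,e^{-\phi}.
\end{equation}
Both sides are finite, and by the definition of $H$,
\[
\big(|v|^2-H(\tau)[\tilde F,F]\big)e^{-\phi}=
\begin{cases}
\big(P'(\tau)|\tilde F|^2-Q'(\tau)|F|^2\big)e^{-\Psi}&\text{on }\{\tau\le t_3\},\\[2pt]
L(t_3)^{-1}|\tilde F-F|^2e^{-\Psi}&\text{on }\{\tau>t_3\}.
\end{cases}
\]
Here $P'\ge\frac\kappa a\mathbb I_{(s,t_3]}$ and $Q'=\frac\kappa b\mathbb I_{(t_2,t_3]}$, while \eqref{basic} at $t_3$ gives $L(t_3)^{-1}\ge2\kappa(t_3)/(a-b)$. Thus \eqref{poincare} implies \eqref{model}.

\medskip
\emph{Step 3: Proof of \eqref{poincare}.}
\smallskip

Lemma \ref{regularization}, applied to $\Psi$ and $-\tau$, gives smooth functions $\Psi_j\downarrow\Psi$ and $\tau_j\uparrow\tau$ near $\overline\Omega$. They are uniformly bounded on $\Omega$. Let $p_j,q_j,\chi_j,H_j$ be the convolutions of $p,q,\chi,H$ with a smooth probability density supported in $[1/j,2/j]$. Since $p,q,\chi'$ are locally Lipschitz, convolution preserves the linear relations \eqref{rows}. It also preserves $H\ge0$ and $\chi'\le0$. So \eqref{cs} holds for $p_j,q_j,\chi_j,H_j$.

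The value of each convolution at $\tau_j$ is an average over $[\tau_j-2/j,\tau_j-1/j]$, and these intervals approach $\tau$ from the left. By left-continuity,
\begin{equation}\label{conv}
(p_j,q_j,\chi_j,H_j)(\tau_j)\longrightarrow(p,q,\chi,H)(\tau)
\quad\text{pointwise and boundedly on }\Omega.
\end{equation}

Put $\phi_j=\Psi_j+\chi_j(\tau_j)$ and $v_j=p_j(\tau_j)\tilde F-q_j(\tau_j)F$. The function $q_j(\tau_j)$ vanishes on the open set $\{\tau_j<t_2+1/j\}$, which contains $\Omega\setminus D_{t_2}$. So $v_j$ is smooth on $\Omega$, and
\[
\bar\partial v_j=\bar\partial\tau_j\wedge\big(p_j'(\tau_j)\tilde F-q_j'(\tau_j)F\big)\in L^2(\Omega).
\]
As $-\chi_j'(\tau_j)$ is nonnegative and uniformly bounded, there are positive numbers $\delta_j\to0$ with
\[
\ddbar\phi_j+\delta_j\omega>\chi_j''(\tau_j)\sqrt{-1}\,\partial\tau_j\wedge\bar\partial\tau_j\ge0.
\]
By \eqref{pointwise} and \eqref{cs}, Lemma \ref{hormander} gives $\bar\partial v_j=\bar\partial u_j+\sqrt{\delta_j}\,\beta_j$ with
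\begin{equation}\label{approx}
\int_\Omega|u_j|^2e^{-\phi_j}+\int_\Omega|\beta_j|^2_\omega e^{-\phi_j}dV_\omega
\le(1+\delta_j)\int_\Omega H_j(\tau_j)[\tilde F,F]\,e^{-\phi_j}.
\end{equation}

By \eqref{conv} and dominated convergence, $v_j\to v$ in $L^2$, and the right side of \eqref{approx} tends to the right side of \eqref{poincare}. In particular $u_j$ and $\beta_j$ are bounded in $L^2$. Pass to a subsequence along which $u_j$ has a weak limit $u$. Since $\bar\partial(v_j-u_j)=\sqrt{\delta_j}\,\beta_j\to0$, we have $v-u\in\mathcal A$. Also $u_je^{-\phi_j/2}\to ue^{-\phi/2}$ weakly, because $\phi_j\to\phi$ pointwise and boundedly. As $v$ is orthogonal to $\mathcal A$,
\[
\int_\Omega|v|^2e^{-\phi}\le\int_\Omega|u|^2e^{-\phi}
\le\liminf_{j\to+\infty}\int_\Omega|u_j|^2e^{-\phi_j}
\le\int_\Omega H(\tau)[\tilde F,F]\,e^{-\phi}.
\]
This proves \eqref{poincare}, and with it \eqref{model}.

\medskip
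\emph{Step 4: Exhaustion.}
\smallskip

Choose an increasing sequence of finite sets $S_m\subset[t_1,t_3]$ containing $t_1$ and $t_3$, whose union is dense and contains all discontinuities of $k$ in $[t_1,t_3]$. Let $\kappa_m$ be the piecewise linear interpolant of $k$ at $S_m$. It is continuous and decreasing, $k(t_3)\le\kappa_m\le k(t_1)$, and $\kappa_m\to k$ at \emph{every} point of $[t_1,t_3]$. (This matters because level sets of $\psi$ may have positive measure.)

Take $s_m\in(t_1,t_2)$ decreasing to $t_1$, and let $\tilde F_m$ satisfy \eqref{model} for
\[
\Omega=\{\rho<m\},\qquad\Psi=\max\{\Phi,-m\},\qquad s=s_m,\qquad\kappa=\kappa_m.
\]
Then $a\to A$ and $b\to B$. Since $e^{-\Psi}\le e^{-\Phi}$ and $|F|^2e^{-\Phi}$ is integrable on $D_{t_2}\setminus D_{t_3}$, the right side of \eqref{model} converges to that of \eqref{key}.

Every compact subset of $D_{t_1}\cap Y$ lies in $\{\rho<m\}\cap D_{s_m}$ for large $m$. On it, $\Psi\le\max\{\Phi,0\}$ is bounded above and $F$ is square integrable, so \eqref{model} bounds the $L^2$ norms of the $\tilde F_m$ there. By Montel's theorem, a subsequence converges locally uniformly to a holomorphic form $\tilde F$ on $D_{t_1}\cap Y$. As $X\cup Z$ has measure zero, Fatou's lemma gives \eqref{key}.

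Finally, $\Phi$ is locally bounded above and $F$ is locally square integrable on all of $M$. So \eqref{key} shows that $\tilde F$ is square integrable near every point of $D_{t_1}$. Hence $\tilde F$ extends holomorphically across the analytic set $Z$ to $D_{t_1}\setminus X$, and then to $D_{t_1}$ by part I of condition $(A)$. \qed

\end{document}
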